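\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Envy in Capacitated Allocation Games: A Proof by Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a {\em capacitated allocation game}, agents value items additively and each agent can hold only a bounded number of them. In 2010, Cohen, Feldman, Fiat, Kaplan and Olonetsky proved that, under VCG with Clarke-pivot payments, no agent envies an agent whose capacity is at most her own.

We give a short and elementary proof of this theorem. One side of the no-envy inequality is the total weight of two matchings, one red and one blue. Interchanging the colors on some alternating paths, found by counting, shows that this weight is at most the other side. The proof covers arbitrary capacities, supplies and ties, and the theorem for divisible items follows by rounding.
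\end{abstract}

\section{Introduction}

We consider the sale of items to $m$ agents with additive, nonnegative valuations, where agent $i$ can hold at most $U_i$ items. The VCG mechanism with Clarke-pivot payments picks an assignment of maximum social welfare and charges each agent the loss that she causes the others. This mechanism is truthful (see \cite{Nisan}). The question is when it is also {\em envy free}, meaning that nobody prefers the bundle and payment of another agent to her own.

Leonard \cite{Leonard} used linear programming duality to show that it is envy free when all capacities are one. The main theorem of Cohen, Feldman, Fiat, Kaplan and Olonetsky \cite[Theorem 3.1]{CFFKO} (see also \cite{CFFKO11}) treats arbitrary capacities: if $U_i\geq U_k$, then agent $i$ does not envy agent $k$. So there is no envy when capacities are equal. For unequal capacities, Feldman and Lai \cite{FL} later showed that in general no truthful, welfare maximizing mechanism is envy free.

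The only earlier proof of the theorem that we know of is the one in \cite{CFFKO}. It decomposes the difference of two optimal assignments into flow paths and cycles. One lemma adjusts an optimum so as to remove paths and cycles of value zero, a second excludes the remaining cycles, and a third shows that the flow has a single source. A new assignment is then built in three stages, and a fourth lemma bounds its value by further exchange arguments.

We replace all of these steps by one recoloring. The idea is to hand the bundle of agent $k$ to agent $i$ at the outset, {\em on top of her own bundle}, although this may exceed her capacity. We then rearrange this overfull assignment, together with the optimum without agent $i$, into two legal assignments. No edge is created or discarded, so we never need to know the value of a path or a cycle. Optimality is used only in the last line. The argument has two parts:

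\begin{enumerate}
\item For indivisible items, we prove the theorem using only the fact that two matchings together form disjoint paths and cycles. (See Section \ref{sec:clarke}.)
\item For divisible items and real capacities, we apply the same lemma to small units of the items. (See Section \ref{sec:divisible}.)
\end{enumerate}

From \cite{CFFKO} we keep the restatement of no-envy as an inequality between optimal values, and the idea of comparing two assignments along alternating paths. Splitting an agent into unit slots is standard, and interchanging two colors along a path is the device behind K\H{o}nig's edge coloring theorem \cite{Konig}. Our lemma can be viewed as a matching version of the multiple exchange property, which Murota \cite{Murota} proved for valuated matroids by discrete convex duality. We use none of these theorems.

\section{Preliminaries} \label{sec:def}

There are $m$ agents and $n$ items. Agent $i$ has capacity $U_i$, item $j$ comes in $Q_j$ copies, and each copy of $j$ is worth $v_i(j)\geq 0$ to agent $i$. An {\em assignment} is a nonnegative $m\times n$ matrix $X$ such that
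\[
\sum_j X_{ij}\leq U_i \quad\mbox{for every agent $i$}, \qquad
\sum_i X_{ij}\leq Q_j \quad\mbox{for every item $j$}.
\]
The entry $X_{ij}$ counts the copies of $j$ given to $i$. With {\em indivisible} items, the numbers $U_i$, $Q_j$ and $X_{ij}$ are nonnegative integers. With {\em divisible} items, they are nonnegative reals. The row $X_i$ is the bundle of agent $i$. Following the notation of \cite{CFFKO}, we write
\[
v_k(X_i)=\sum_j X_{ij}\,v_k(j), \qquad v(X)=\sum_i v_i(X_i).
\]

\noindent {\bf The mechanism:}
Let $M$ be any assignment that maximizes $v$, and let $M^{-k}$ maximize $v$ among the assignments that give nothing to agent $k$. Agent $k$ receives $M_k$ and makes the {\em Clarke-pivot payment}
\begin{equation} \label{eq:pay}
p_k=v(M^{-k})-v(M)+v_k(M_k).
\end{equation}

\noindent {\bf Envy:}
If $U_i\geq U_k$, then agent $i$ is able to hold all of $M_k$. She {\em does not envy} agent $k$ if
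\[
v_i(M_k)-p_k\leq v_i(M_i)-p_i .
\]

\section{VCG with Clarke-pivot payments} \label{sec:clarke}

We prove the following theorem for indivisible items in this section, and for divisible items in the next.

\begin{theorem}[Cohen, Feldman, Fiat, Kaplan and Olonetsky \cite{CFFKO}] \label{thm:main}
For every optimal assignment $M$, with the payments (\ref{eq:pay}), no agent $i$ envies an agent $k$ with $U_k\leq U_i$.
\end{theorem}

Name the two agents $1$ and $2$, so that $U_1\geq U_2$. By (\ref{eq:pay}),
\begin{align*}
v_1(M_1)-p_1 &= v(M)-v(M^{-1}),\\
v_1(M_2)-p_2 &= \big[v(M)+v_1(M_2)-v_2(M_2)\big]-v(M^{-2}).
\end{align*}
So we have to show that
\begin{equation} \label{eq:goal}
\big[v(M)+v_1(M_2)-v_2(M_2)\big]+v(M^{-1})\;\leq\; v(M^{-2})+v(M).
\end{equation}
We deliberately do not cancel $v(M)$. The bracket is the welfare after agent $2$ hands her bundle to agent $1$, and the next lemma turns the left side into the value of two legal assignments.

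\begin{lemma} \label{lem:recolor}
Let items be indivisible and $U_1\geq U_2$. For any assignments $X$ and $Y$ with $Y_1=0$, there are assignments $R$ and $B$ with $R_2=0$ such that
\begin{equation} \label{eq:recolor}
\big[v(X)+v_1(X_2)-v_2(X_2)\big]+v(Y)\;=\;v(R)+v(B).
\end{equation}
\end{lemma}

\begin{proof}
Take a vertex for each copy of each item. Take $U_1+U_2$ vertices, called {\em slots}, for agent $1$, and $U_i$ slots for each other agent $i$. An edge between a slot of $i$ and a copy of $j$ has weight $v_i(j)$. Draw $Y$ as a blue matching between slots and copies. Draw $X$ as a red matching, except that both $X_1$ and $X_2$ go into the slots of agent $1$. (A red and a blue edge may be parallel.) The total weight is the left side of (\ref{eq:recolor}). Agent $1$ has no blue edge, and agent $2$ has no red edge.

Each vertex meets at most one edge of each color, so the components are alternating paths and cycles, where an isolated vertex counts as a path. Each slot of agent $1$ is an end of a path. Walking along this path, we leave slots by red edges and enter slots by blue edges, so we never reach another slot of agent $1$. Hence her slots lie on $U_1+U_2$ disjoint paths. Agent $2$ has only $U_2$ slots, so we can choose $U_1$ of these paths that contain no slot of agent $2$. Interchange red and blue on the chosen paths.

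We recolored whole components, so each color is still a matching, and agent $2$ still has no red edge. Agent $1$ now has blue edges only at her $U_1$ slots on the chosen paths, and red edges only at her other $U_2\leq U_1$ slots. Every other agent $i$ has just $U_i$ slots. Thus the red and blue matchings define assignments $R$ and $B$ with $R_2=0$. The total weight has not changed, which is (\ref{eq:recolor}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for indivisible items]
Apply the lemma to $X=M$ and $Y=M^{-1}$. The left side of (\ref{eq:goal}) equals $v(R)+v(B)$, and by optimality $v(R)\leq v(M^{-2})$ and $v(B)\leq v(M)$.
\end{proof}

\begin{corollary} \label{cor:equal}
When $U_1=\cdots=U_m$, the mechanism is envy free.
\end{corollary}

The hypothesis $U_1\geq U_2$ was used once, to see that $R$ respects the capacity of agent $1$. It cannot be dropped. Take two items, each worth $2$ to agent $1$ and $1$ to agent $2$, with $U_1=1$ and $U_2=2$. Each agent gets one item, but $p_1=1$ and $p_2=0$, so agent $1$ envies agent $2$.

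\section{Divisible items, real capacities} \label{sec:divisible}

Lemma \ref{lem:recolor} does not require $X$ and $Y$ to be optimal, so we may apply it to rounded assignments.

\begin{proof}[Proof of Theorem \ref{thm:main} for divisible items]
Again we must prove (\ref{eq:goal}). For a positive integer $K$, let $X=\lfloor KM\rfloor$ and $Y=\lfloor KM^{-1}\rfloor$, rounding each entry down. Their row and column sums are integers bounded by $KU_i$ and $KQ_j$, respectively. So they are assignments of the indivisible game with capacities $\lfloor KU_i\rfloor$ and supplies $\lfloor KQ_j\rfloor$. Since $\lfloor KU_1\rfloor\geq\lfloor KU_2\rfloor$ and $Y_1=0$, the lemma gives $R$ and $B$ in that game. Now $R/K$ and $B/K$ are assignments of the original game, and $R_2=0$. Therefore
\[
\frac{v(X)+v_1(X_2)-v_2(X_2)+v(Y)}{K}\;=\;v(R/K)+v(B/K)\;\leq\; v(M^{-2})+v(M).
\]
As $K\to\infty$ we have $X/K\to M$ and $Y/K\to M^{-1}$, and (\ref{eq:goal}) follows.
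\end{proof}

\section{Conclusion and open problems}

The theorem of \cite{CFFKO} comes down to a count: of $U_1+U_2$ disjoint paths, at most $U_2$ can meet agent $2$. We end with two questions that this argument does not answer.

\begin{enumerate}
\item The proof needs the extra slots of agent $1$ to be interchangeable with her own. For which other classes of valuations does an exchange argument of this kind exclude envy?

\item As in the matrix formulation of \cite{CFFKO}, an agent may receive several copies of an item. If this is forbidden, then even Corollary \ref{cor:equal} fails. Take three agents of capacity $2$, supplies $(2,1,1)$, and values $v_1=(4,0,0)$, $v_2=(4,1,0)$, $v_3=(2,2,4)$. Then $v(M)=14$, $v(M^{-1})=11$ and $v(M^{-2})=10$. Agents $1$ and $2$ each receive just a copy of the first item, yet $p_1=1$ and $p_2=0$. Are there other truthful payments that make the optimal assignment envy free in this variant, when capacities are equal?
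\end{enumerate}

\end{document}
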